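\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\P}{\mathbb{P}}

\title{An Elementary Separation of\\ Pathwise and Path-by-Path Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shaposhnikov and Wresch proved that an equation $dX_t=b(t,X_t)\,dt+dB_t$
can have a \textit{pathwise} unique strong solution and yet several
solutions along almost every Brownian path. We give a short, self-contained
proof. Our example is one-dimensional, its drift is smooth for $t>0$, and
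\textit{pathwise} uniqueness holds up to every stopping time.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{eq:sde}
dX_t=b(t,X_t)\,dt+dB_t,\quad X_0=0,\quad t\in[0,T],
\end{equation}
with a Borel drift $b\colon[0,T]\times\R^d\to\R^d$ and a standard Brownian
motion $B$. We allow $d=\infty$. In that case $B$ is cylindrical, that is,
a sequence of independent Brownian motions, and all equations are read
coordinatewise.

Fixing a continuous path $w$ in place of $B$ turns \eqref{eq:sde} into the
integral equation
\begin{equation}\label{eq:ode}
x(t)=\int_0^t b(s,x(s))\,ds+w(t).
\end{equation}
A solution of \eqref{eq:ode} on $[0,r]$ is a continuous function for which
the integral converges absolutely and the equality holds for all $t\le r$.
The stochastic notions of solution add a measurability requirement. All
filtrations will satisfy the usual conditions. This loses no generality,
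since a Brownian motion remains one after the usual augmentation.

\begin{definition}
Let $B$ be an $(\F_t)$-Brownian motion. A weak solution of \eqref{eq:sde}
is an $(\F_t)$-adapted process $X$ which a.s.\ solves \eqref{eq:ode} on
$[0,T]$ with $w=B$. It is strong if it is adapted to the completed
filtration of $B$. A weak solution up to a stopping time $\tau\le T$ is a
process $(X_t)_{t<\tau}$ such that $X_t\mathbf 1_{\{t<\tau\}}$ is adapted
and a.s.\ $X$ solves \eqref{eq:ode} with $w=B$ on $[0,r]$ for all $r<\tau$.
\end{definition}

\begin{definition}
Pathwise uniqueness means that weak solutions sharing the filtered space
and the Brownian motion are indistinguishable. Path-by-path uniqueness
means that \eqref{eq:ode} has exactly one solution on $[0,T]$ for
Wiener-almost every $w$.
\end{definition}

\textit{Path-by-path} uniqueness clearly implies \textit{pathwise}
uniqueness. It was proved for bounded drifts by Davie \cite{Dav}, and under
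the Krylov--R\"ockner condition by Anzeletti, L\^e and Ling \cite{ALL}.
Answering a question raised in \cite{AL,Fla}, Shaposhnikov and Wresch
\cite{SW} showed that solutions of \eqref{eq:ode} need not come from weak
solutions. Their main result \cite[Theorem~4]{SW} is a drift on
$[0,2]\times\R^3$ for which a strong solution exists and \textit{pathwise}
uniqueness holds, although \eqref{eq:ode} has at least two solutions for
almost every $w$. They also found a drift on $[0,2]\times\R^2$ for which
\eqref{eq:ode} is a.s.\ solvable but no weak solution exists
\cite[Theorem~2]{SW}. In $\R^\infty$ they obtained versions of both results
that hold up to arbitrary stopping times \cite[Theorems~3 and~5]{SW}.
Anzeletti \cite{Anz} later gave one-dimensional examples for the two
finite-dimensional statements.

The constructions of \cite{SW} and \cite{Anz} share their tools. A solution
first chooses between a positive and a negative Bessel bridge. Later a
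drift of the form $-1/(2x)$, which admits no weak solution from $0$, rules
out the choices that failed to anticipate the noise. The verification rests
on the theory of the Bessel equation, the theorems of Girsanov and
Yamada--Watanabe, and the occupation time formula. It also requires
matching several coordinates in \cite{SW}, and four time regimes in
\cite{Anz}.

Below we prove all four theorems of \cite{SW}, in every dimension
$1\le d\le\infty$, using only Picard's theorem for Lipschitz ODEs, the
H\"older continuity of Brownian paths and the law of one Wiener integral.
From \cite{SW} we keep the plan of offering the solution two branches, one
of which carries no adapted process. For that branch we use the linear
equation $dU_t=t^{-1}U_t\,dt+dB_t$. This equation is classical: see Jeulin
and Yor \cite{JY}, who continued work of Chitashvili and Toronjadze
\cite{CT}. No novelty is claimed for its properties in
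Section~\ref{sec:linear}, which we prove in full, and
Section~\ref{sec:none} merely restates them in the present language. The
use of a singularity at $t=0$ to outrun the noise is also familiar from
examples of nonuniqueness in law, see e.g.\ \cite{GG}. What we add, in
Section~\ref{sec:main}, is a cutoff of the linear drift which creates
exactly one adapted solution and preserves a continuum of the others.

\section{A singular linear equation}\label{sec:linear}

In this section $d=1$. Let $\W$ be the set of $w\in C([0,T],\R)$ for which
there is $\delta\in(0,T]$ such that
\begin{equation}\label{eq:good}
|w(t)|\le t^{1/3},\quad t\in[0,\delta].
\end{equation}
This set is a countable union of closed sets. It has full Wiener measure,
because Brownian paths are a.s.\ H\"older continuous of order $2/5>1/3$.

Put
\[
\ell(t,x):=\frac{x-4t^{1/3}}{t}\quad (t>0),\qquad \ell(0,x):=0,
\]
and consider the equation
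\begin{equation}\label{eq:linear}
x(t)=\int_0^t\ell(s,x(s))\,ds+w(t).
\end{equation}
The substitution $x(t)=6t^{1/3}+U_t$ reduces it to the classical equation
mentioned in the introduction.

\begin{proposition}\label{pr:solutions}
Let $w$ satisfy \eqref{eq:good} and let $c\ge0$. The function
\begin{equation}\label{eq:z}
z_c(t):=6t^{1/3}+ct+w(t)-t\int_t^\delta\frac{w(u)}{u^2}\,du,
\qquad z_c(0):=0,
\end{equation}
solves \eqref{eq:linear} on $[0,T]$, and $z_c(t)\ge 2t^{1/3}$ for
$t\in[0,\delta]$.
\end{proposition}

\begin{proof}
Since $t\int_t^\infty u^{-5/3}\,du=\frac32t^{1/3}$, condition
\eqref{eq:good} gives
\[
|z_c(t)-6t^{1/3}-ct|\le\tfrac52\,t^{1/3},\quad t\in[0,\delta].
\]
This proves the lower bound. It also shows that $z_c$ is continuous at $0$
and that $\ell(t,z_c(t))=O(t^{-2/3})$ is integrable. For $t>0$ we have
\[
(z_c-w)'(t)=2t^{-2/3}+c+\frac{w(t)}{t}-\int_t^\delta\frac{w(u)}{u^2}\,du
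=\ell(t,z_c(t)),
\]
and integration from $0$ yields \eqref{eq:linear}.
\end{proof}

Formula \eqref{eq:z} uses the values of $w$ after time $t$. The next
proposition shows that this cannot be avoided, even on an event of small
positive probability.

\begin{proposition}\label{pr:null}
Let $B$ be an $(\F_t)$-Brownian motion, $Y$ a real $(\F_t)$-adapted
process, and $r\in(0,T]$. The set $A$ of outcomes for which $Y$ solves
\eqref{eq:linear} on $[0,r]$ with $w=B$ has probability zero.
\end{proposition}

\begin{proof}
On $A$ the function $Y-B$ is continuously differentiable on $(0,r]$, and
\[
\frac{d}{dt}\,\frac{Y_t-B_t}{t}
=\frac{\ell(t,Y_t)}{t}-\frac{Y_t-B_t}{t^2}
=\frac{B_t}{t^2}-4t^{-5/3}.
\]
Integrating over $[s,r]$, where $0<s<r$, we obtain $Y_r/r=\eta_s+G_s$ on
$A$, with
\[
\eta_s:=\frac{Y_s}{s}-4\int_s^r u^{-5/3}\,du,\qquad
G_s:=\frac{B_r}{r}-\frac{B_s}{s}+\int_s^r\frac{B_u}{u^2}\,du
=\int_s^r\frac{dB_u}{u}.
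\]
The variable $\eta_s$ is $\F_s$-measurable. The Wiener integral $G_s$ is
independent of $\F_s$ and Gaussian with variance $1/s-1/r$. Bounding its
density by the maximum, we get for every $M>0$
\[
\P\bigl[\,|\eta_s+G_s|\le M\,\bigr]\le\frac{2M}{\sqrt{2\pi(1/s-1/r)}}
\longrightarrow0\quad\text{as } s\downarrow0.
\]
For each $s$ the event on the left contains $A\cap\{|Y_r|\le Mr\}$, so the
latter set is null. The union of these sets over $M\in\mathbb N$ is $A$.
\end{proof}

\section{An equation with only non-adapted solutions}\label{sec:none}

The cases $(d,T)=(2,2)$ and $(d,T)=(\infty,1)$ of the following statement
contain Theorems~2 and~3 of \cite{SW}.

\begin{theorem}\label{th:none}
For every $T>0$ and $1\le d\le\infty$ there is a Borel drift
$b\colon[0,T]\times\R^d\to\R^d$ with the following properties.
\begin{enumerate}
\item For Wiener-almost every $w$, equation \eqref{eq:ode} has a continuum
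of solutions on $[0,T]$.
\item If \eqref{eq:sde} has a weak solution up to a stopping time $\tau$,
then $\tau=0$ a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $b(t,x):=(\ell(t,x_1),0,0,\dots)$. Every coordinate of a solution
except the first equals the corresponding coordinate of the noise, so we
may assume $d=1$. The first claim is Proposition~\ref{pr:solutions}. If $X$
is a weak solution up to $\tau$, then Proposition~\ref{pr:null} applied to
$Y_t=X_t\mathbf 1_{\{t<\tau\}}$ gives $\P[\tau>r]=0$ for every
$r\in(0,T]$.
\end{proof}

\section{Pathwise uniqueness with path-by-path nonuniqueness}
\label{sec:main}

We now come to the main result. The cases $(d,T)=(3,2)$ and
$(d,T)=(\infty,1)$ contain Theorems~4 and~5 of \cite{SW}.

\begin{theorem}\label{th:main}
For every $T>0$ and $1\le d\le\infty$ there is a Borel drift
$b\colon[0,T]\times\R^d\to\R^d$ with the following properties.
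\begin{enumerate}
\item For Wiener-almost every $w$, equation \eqref{eq:ode} has a continuum
of solutions on $[0,T]$.
\item For every Brownian motion $B$, equation \eqref{eq:sde} has a strong
solution $X^*$ on $[0,T]$. Every weak solution driven by $B$ up to a
stopping time $\tau$ a.s.\ coincides with $X^*$ on $[0,\tau)$. In
particular, pathwise uniqueness holds.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, we give zero drift to all coordinates but the first and so
reduce to $d=1$. The idea is to switch off $\ell$ in the region where the
Brownian path lies at small times. Every solution will then begin either as
the noise itself or as a solution of \eqref{eq:linear}, and an adapted
process cannot do the latter.

Fix a smooth function $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$
and to $1$ on $[2,\infty)$. Set
\begin{equation}\label{eq:drift}
b(t,x):=\chi\Bigl(\frac{x}{t^{1/3}}\Bigr)\,\frac{x-4t^{1/3}}{t}
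\quad(t>0),\qquad b(0,x):=0.
\end{equation}
Then
\begin{align}
b(t,x)&=0         &&\text{if } x\le t^{1/3},\label{eq:zero}\\
b(t,x)&\le0       &&\text{if } x\le 4t^{1/3},\label{eq:sign}\\
b(t,x)&=\ell(t,x) &&\text{if } x\ge 2t^{1/3}.\label{eq:upper}
\end{align}
Moreover, $b$ is smooth for $t>0$ and $|\partial_xb(t,x)|\le L/t$, where
$L$ is the Lipschitz constant of $u\mapsto\chi(u)(u-4)$. For $t>0$,
equation \eqref{eq:ode} says that $y=x-w$ satisfies the ODE
$y'=b(t,y+w(t))$. By Picard's theorem, a solution on $[0,r]$ with $r>0$
therefore extends uniquely to every longer interval $[0,r']\subseteq[0,T]$.

\medskip
{\bf Step 1. Construction of solutions.}
Let $w$ satisfy \eqref{eq:good}. By Proposition~\ref{pr:solutions} and
\eqref{eq:upper}, the distinct functions $z_c$, $c\ge0$, solve
\eqref{eq:ode} on $[0,\delta]$. Extending them from $[0,\delta]$ to
solutions on $[0,T]$ proves the first claim.

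By \eqref{eq:zero}, the path $w$ itself also solves \eqref{eq:ode} on
$[0,\delta]$. Let $x^w$ be its extension to a solution on $[0,T]$. By
uniqueness of extensions, any solution that equals $w$ near $0$ agrees with
$x^w$ wherever it is defined.

Put $X^*:=x^B$ when $B\in\W$, and $X^*:=0$ on the remaining null set. For
$n>1/T$ let $X^n$ equal $B$ on $[0,1/n]$ and continue according to the
equation on $[1/n,T]$. As a limit of Picard iterates, $X^n$ is adapted to
the filtration of $B$. If $B\in\W$, then $X^n=X^*$ for all large $n$. Hence
$X^*$ is a strong solution.

\medskip
{\bf Step 2. A deterministic alternative.}
Let $w\in\W$ and let $x$ solve \eqref{eq:ode} on some interval $[0,r]$,
$r>0$. We claim that
\begin{equation}\label{eq:alternative}
\text{either}\quad x(t)\ge2t^{1/3}\ \text{ for all small } t,
\qquad\text{or}\quad x(t)=w(t)\ \text{ for all small } t.
\end{equation}
Choose $\delta\le r$ satisfying \eqref{eq:good} and put $y:=x-w$. Suppose
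that $x(s)<2s^{1/3}$ for some $s\in(0,\delta)$, so that $y(s)<3s^{1/3}$.
Then
\begin{equation}\label{eq:barrier}
y(t)<3s^{1/3}\quad\text{for all } t\in[s,\delta].
\end{equation}
Indeed, otherwise there is a first time $t_0\in(s,\delta]$ with
$y(t_0)=3s^{1/3}$. On $[s,t_0]$ we have
$x(t)\le3s^{1/3}+t^{1/3}\le4t^{1/3}$, so $y'\le0$ by \eqref{eq:sign}. Thus
$y(t_0)\le y(s)<3s^{1/3}$, a contradiction.

If the first option in \eqref{eq:alternative} fails, then
\eqref{eq:barrier} holds for arbitrarily small $s$, and so $y\le0$ on
$[0,\delta]$. On this interval $x(t)\le w(t)\le t^{1/3}$. By
\eqref{eq:zero} the drift vanishes along $x$, and therefore $x=w$ on
$[0,\delta]$.

\medskip
{\bf Step 3. Uniqueness of the adapted solution.}
Let $X$ be a weak solution up to $\tau$. By \eqref{eq:upper} and
Proposition~\ref{pr:null}, applied to $Y_t=X_t\mathbf 1_{\{t<\tau\}}$,
\[
\P\bigl[\,\tau>r\ \text{ and }\ X_t\ge2t^{1/3}\text{ for all }
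t\in[0,r]\,\bigr]=0
\]
for every rational $r\in(0,T]$. So, a.s.\ on $\{\tau>0\}$, the first option
in \eqref{eq:alternative} is excluded and $X=B$ near $0$. By Step~1,
$X=X^*$ on $[0,\tau)$ a.s. For a solution defined on the closed interval
$[0,\tau]$, the equality extends to $\tau$ by continuity. Taking $\tau=T$
gives \textit{pathwise} uniqueness.
\end{proof}

\begin{remark}
The functions $z_c$ differ from each other at every $t\in(0,\delta]$. Hence
the single drift \eqref{eq:drift} separates the two notions of uniqueness
on every interval $[0,\varepsilon]$. By contrast, the finite-dimensional
examples of \cite{SW,Anz} have several adapted solutions on $[0,1]$, and
\cite{SW} passes to $\R^\infty$ to obtain a statement that is local in
time.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AL}
A.~Alabert and J.~A.~Le\'on,
On uniqueness for some non-Lipschitz SDE,
\emph{J. Differential Equations} \textbf{262} (2017), 6047--6067.

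\bibitem{Anz}
L.~Anzeletti,
Comparison of classical and path-by-path solutions to SDEs,
arXiv:2204.07866.

\bibitem{ALL}
L.~Anzeletti, K.~L\^e and C.~Ling,
Path-by-path uniqueness for stochastic differential equations under
Krylov--R\"ockner condition, arXiv:2304.06802.

\bibitem{CT}
R.~J.~Chitashvili and T.~A.~Toronjadze,
On one-dimensional stochastic differential equations with unit diffusion
coefficient; structure of solutions,
\emph{Stochastics} \textbf{4} (1981).

\bibitem{Dav}
A.~M.~Davie,
Uniqueness of solutions of stochastic differential equations,
\emph{Int. Math. Res. Not.} (2007), no.~24; arXiv:0709.4147.

\bibitem{Fla}
F.~Flandoli,
\emph{Random Perturbation of PDEs and Fluid Dynamic Models},
Lecture Notes in Math.\ 2015, Springer, 2011.

\bibitem{GG}
L.~Galeati and M.~Gerencs\'er,
Solution theory of fractional SDEs in complete subcritical regimes,
\emph{Forum Math. Sigma} \textbf{13} (2025).

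\bibitem{JY}
T.~Jeulin and M.~Yor,
Filtration des ponts browniens et \'equations diff\'erentielles
stochastiques lin\'eaires,
\emph{S\'eminaire de Probabilit\'es XXIV}, Lecture Notes in Math.\ 1426,
Springer, 1990, 227--265.

\bibitem{SW}
A.~Shaposhnikov and L.~Wresch,
Pathwise vs.\ path-by-path uniqueness,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{58} (2022), no.~3;
arXiv:2001.02869. Theorem numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
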